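\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\body}{\mathcal{B}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SDiff}{\mathrm{SDiff}_{0}}
\newcommand{\Cinf}{\mathrm{C}^{\infty}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
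\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\lead}[1]{\rightsquigarrow_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Objective rates and controllability of Oldroyd fluids]{Curvature of objective rates \protect\\ and the controllability of Oldroyd fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{76A10; 93B05; 93C20; 58D17; 53C29}
\keywords{Objective derivatives; Viscoelastic fluids; Approximate controllability; Reachable set; Manifold of Riemannian metrics; Holonomy}

\begin{abstract}
  The states to which a body force can drive a viscoelastic fluid have been studied for linearized models, homogeneous flows and parallel shear flows. We treat the full nonlinear Oldroyd equations with solvent viscosity, on the torus of dimension two or three. The force is either supported in an arbitrary open set or restricted to the lowest Fourier modes. For each smooth initial state, each time and each Gordon--Schowalter rate, we determine the closure of the reachable set in the smooth topology. The answer depends on the curvature of the objective rate, seen as a covariant derivative on the manifold of Riemannian metrics. If it does not vanish, the velocity and the stress can be prescribed approximately, subject to one scalar condition. If it vanishes, as for the Oldroyd-B fluid, the velocity remains controllable, while the reachable stresses are described by a convex hull of flat metrics and obey non-local constraints.
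\end{abstract}

\maketitle

\begin{small}
  \tableofcontents
\end{small}

\section{Introduction}

Since the work of Oldroyd~\cite{Old1950}, the elastic stress of a polymeric liquid has commonly been modeled by a relaxation equation written with an \emph{objective time derivative}. The usual choices belong to the family of Gordon and Schowalter~\cite{GS1972}, indexed by a \emph{slip parameter} $a$. The values $a=1$ and $a=-1$ give the upper and lower convected rates, and thus the Oldroyd-B and Oldroyd-A fluids. The value $a=0$ gives the Zaremba--Jaumann rate, and intermediate values appear in the models of Johnson--Segalman~\cite{JS1977} and of Phan-Thien--Tanner~\cite{PT1977}. The state of such a fluid consists of a velocity \emph{and} a stress. Bringing only the velocity to a desired value is of limited use, since the remaining stress sets the fluid in motion again.

This led Renardy~\cite{Ren2005a} to ask which pairs of velocity and stress can be produced by a body force (see also the survey~\cite{RT2021}). For \emph{linear} models, controllability of the velocity has been obtained by Doubova and Fern\'andez-Cara~\cite{DF2012} and by Boldrini and coworkers~\cite{BDFG2012}. Chowdhury, Mitra, Ramaswamy and Renardy~\cite{CMRR2017} have proved approximate controllability of both unknowns under a constraint which is inherent in the linear equations: the force acts only on the part of the stress which is a symmetrized gradient. Null controllability by a localized force fails in general~\cite{MMR2019}. For \emph{nonlinear} models, Renardy has studied the reachable stresses in homogeneous flows, where the velocity gradient is the control of an ordinary differential equation~\cite{Ren2005b,Ren2009}, and in parallel shear flows of the upper convected Maxwell fluid~\cite{Ren2007}. To our knowledge, the question has remained open for the nonlinear equations in two and three dimensions, even for the velocity alone.

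For Newtonian and perfect fluids, by contrast, global controllability is known both for localized controls~\cite{Cor1996,CF1996,Gla2000} and for forces acting on a few Fourier modes~\cite{AS2005,Shi2006,Ner2015}. The additional difficulty here is that no control enters the constitutive law. Even if the velocity could be chosen freely, it would provide, in dimension three, two functions with which to steer the six components of the stress.

We overcome this difficulty with an idea which comes from finite strain theory. Extending an observation of Roug\'ee~\cite{Rou1991} on the Zaremba--Jaumann rate, Kolev and Desmorat~\cite{KD2021} have shown that \emph{objective rates are covariant derivatives on the manifold $\Met(\body)$ of Riemannian metrics on the body}. During a fast motion the stress has no time to relax, and it is parallel transported along the path of metrics. A fast motion which returns each particle to its initial position therefore acts on the stress by \emph{holonomy}. In solid mechanics, this path dependence is a known defect of hypo-elastic laws~\cite{Ber1960,SP1984}. We use it to supply the missing controls. The curvature is proportional to $1-a^{2}$, so that the mechanism is available for all rates of the family except the two convected ones.

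Our main result is a description of the closure of the reachable set, for arbitrary smooth initial data and in arbitrary time. For a fluid with linear relaxation which is initially free of stress, it reads as follows. The velocity can always be prescribed approximately. At the same time, the stress $\tau$ can be brought arbitrarily close to
\begin{itemize}
  \item any traceless field, and no other, if $a=0$;
  \item any field with $I+a\tau>0$ and $\det(I+a\tau)\ge1$, and no other, if $a\ne0,\pm1$.
\end{itemize}
If $a=\pm1$, the last two conditions are still necessary but no longer sufficient, and $I+a\tau$ must be a limit of weighted means of flat metrics or co-metrics. All these statements concern approximate controllability, periodic boundary conditions and a positive solvent viscosity. No global existence theorem is assumed, the controlled solutions being smooth by construction.

We set up the control problem in Section~\ref{sec:control-system}. Section~\ref{sec:transport} translates the constitutive law into parallel transport and computes its curvature, and Section~\ref{sec:holonomy} deduces from it which changes of stress are produced by holonomy. In Section~\ref{sec:velocity}, we show that the admissible forces can imitate any history of the velocity. These two results are combined in Section~\ref{sec:reachable}, and Section~\ref{sec:models} goes through the classical models, including the two flat ones. Two appendices contain the stability estimate and the facts on flows which are used along the way.

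\section{The Oldroyd equations as a control system}
\label{sec:control-system}

Let $\TT^{d}=\RR^{d}/2\pi\ZZ^{d}$, where $d=2$ or $3$. We denote by $\Sym$ the space of symmetric $d\times d$ matrices, by $\Sym_{0}$ its traceless subspace, by $E_{ij}$ the elementary matrices and by $\|\cdot\|_{s}$ the norm of $H^{s}(\TT^{d})$. For a vector field $u$, we set $(\nabla u)_{ij}=\partial_{j}u_{i}$, and $\bd(u)$, $\bw(u)$ are the symmetric and skew-symmetric parts of $\nabla u$. The Leray projector is $\PP=1-\nabla\Delta^{-1}\dive$. Finally, $\SDiff$ is the group of time-one maps of smooth, time-dependent, divergence-free vector fields.

Given $a\in\RR$, the \emph{Gordon--Schowalter rate} is
\begin{equation}\label{eq:GS}
  \frac{d_{a}\tau}{dt}:=\partial_{t}\tau+u\cdot\nabla\tau-(\bw+a\bd)\tau-\tau(\bw+a\bd)^{t},
\end{equation}
and the equations of motion are
\begin{align}
  \partial_{t}u+u\cdot\nabla u+\nabla\pi & =\nu\Delta u+\kappa\dive\tau+f,\qquad\dive u=0, \label{eq:momentum}
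  \\
  \frac{d_{a}\tau}{dt}                   & =2\bd(u)+R(\tau). \label{eq:constitutive}
\end{align}
Here $\nu>0$ is the solvent viscosity and $\kappa>0$ is the elastic modulus. The dimensionless stress $\tau$ takes its values in the open convex set
\begin{equation*}
  \cO:=\{\tau\in\Sym;\;A:=I+a\tau\text{ is positive definite}\},
\end{equation*}
and the \emph{relaxation} $R:\cO\to\Sym$ is a smooth mapping. The Oldroyd models proper have the \emph{linear relaxation} $R(\tau)=-\tau/\lambda$, with $\lambda>0$. In terms of the \emph{conformation tensor} $A$, equation~\eqref{eq:constitutive} gives $d_{a}A/dt=aR(\tau)$. For the linear relaxation, the right-hand side is $(I-A)/\lambda$ and positivity of $A$ is preserved by the evolution.

The \emph{state space} $\cX$ is the set of smooth pairs $z=(u,\tau)$ such that $\dive u=0$ and $\tau$ is $\cO$-valued. It carries the $\Cinf$ topology, and closures of sets of states are taken in $\cX$. A \emph{control} is a force $f(t,x)$, smooth in $x$ and piecewise smooth in $t$, such that $f(t,\cdot)\in\cF$. Throughout the paper, $\cF$ is either of the following two spaces.
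\begin{itemize}
  \item[(L)] \emph{Localized forces}: $\cF=\Cinf_{c}(\omega,\RR^{d})$, where $\omega\subset\TT^{d}$ is any non-empty open set.
  \item[(F)] \emph{Low Fourier modes}: $\cF$ is the space of divergence-free trigonometric polynomials with frequencies in $\{-1,0,1\}^{d}$. Its dimension is $10$ if $d=2$ and $55$ if $d=3$.
\end{itemize}

We use the classical local theory, obtained by the energy method (see~\cite{GS1990,CM2001}; the form of the zero-order term $R$ plays no role in it). For each initial state and each control there is a unique maximal solution, continuous and piecewise smooth in time with values in $\cX$. It can be continued as long as it is bounded in $H^{3}$ and $\tau$ stays in a compact subset of $\cO$.

\begin{defn}
  The \emph{reachable set} $\cR_{T}(z)$ is the set of values at time $T$ of the controlled solutions which start from $z$ and exist on $[0,T]$. For $T\ge0$, we write $z\lead{T}z'$ if, for each $\varepsilon>0$, each neighborhood of $z'$ meets $\cR_{T'}(z)$ for some $T'\ge0$ with $|T'-T|<\varepsilon$.
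\end{defn}

In particular, $z\lead{0}z'$ means that $z'$ can be approached from $z$ in arbitrarily short time.

\begin{lem}\label{lem:arrows}
  \begin{enumerate}
    \item If $z\lead{T}z'$ and $z'\lead{T'}z''$, then $z\lead{T+T'}z''$.
    \item If $z\lead{T_{n}}z_{n}$, $T_{n}\to T$ and $z_{n}\to z'$ in $\cX$, then $z\lead{T}z'$.
    \item If, in (2), $T_{n}<T$ for all $n$, then $z'\in\overline{\cR_{T}(z)}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For a fixed control, the solution depends continuously on the initial state in $H^{s}$, $s\ge3$ (Lemma~\ref{lem:stability}, applied to an exact solution). To get (1), choose the second control first, and then approach $z'$ closely enough. Point (2) follows from the definition. Under the assumption of (3), there are $z_{n}'\in\cR_{T_{n}'}(z)$ with $T_{n}'<T$, $T_{n}'\to T$ and $z_{n}'\to z'$. Continue with $f=0$ during the time $T-T_{n}'$. By comparison with the unforced solution issued from $z'$, the final states exist for large $n$ and converge to $z'$.
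\end{proof}

One scalar function of the stress is insensitive to the velocity gradient. Set
\begin{equation*}
  q(\tau):=\det(I+a\tau)^{1/d}-1\quad\text{if }a\ne0,\qquad q(\tau):=\tr\tau\quad\text{if }a=0.
\end{equation*}
We complete it into global coordinates $\tau=\Theta(\varrho,n)$ on $\cO$, where $\varrho=q(\tau)$ and $n\in\Sym_{0}$, by
\begin{equation}\label{eq:coordinates}
  I+a\,\Theta(\varrho,n)=(1+\varrho)e^{n}\quad\text{if }a\ne0,\qquad\Theta(\varrho,n)=\frac{\varrho}{d}I+n\quad\text{if }a=0.
\end{equation}
Since $\bw+a\bd$ and $\bd$ are traceless, every solution of~\eqref{eq:constitutive} satisfies
\begin{equation}\label{eq:scalar}
  (\partial_{t}+u\cdot\nabla)\varrho=F(\varrho,n),\qquad F(\varrho,n):=dq_{\tau}\big(R(\tau)\big)\Big|_{\tau=\Theta(\varrho,n)}.
\end{equation}

\begin{rem}
  For homogeneous flows, the role of the determinant of the conformation tensor as an obstruction is known~\cite{Ren2009}. There, the velocity gradient is an arbitrary traceless matrix. Here it has to be the gradient of a vector field, and the problem is to decide whether this compatibility condition creates further obstructions.
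\end{rem}

\section{Stress transport on the manifold of Riemannian metrics}
\label{sec:transport}

\subsection{The Gordon--Schowalter rates as covariant derivatives}

Take $\body=\TT^{d}$ as the body, let $\varphi(t)$ be the flow of $u$, and let $\gamma=\varphi^{*}I\in\Met(\body)$ be the pull-back of the Euclidean metric. Let $\theta=\varphi^{*}\tau$ be the pull-back of the stress, as a contravariant tensor. For isochoric motions, \eqref{eq:GS} is Hill's family of rates, and the covariant derivative which corresponds to it in~\cite{KD2021} is
\begin{equation*}
  \varphi^{*}\left(\frac{d_{a}\tau}{dt}\right)=D_{t}\theta:=\partial_{t}\theta+\frac{1-a}{2}\left(\gamma^{-1}\gamma_{t}\theta+\theta\gamma_{t}\gamma^{-1}\right).
\end{equation*}
Without relaxation, the constitutive law becomes $D_{t}\theta=\gamma^{-1}\gamma_{t}\gamma^{-1}$. This is an affine parallel transport, which depends on the path $\gamma(t)$ but not on its parametrization. For a two-parameter family of metrics, $\partial_{s}(\gamma^{-1}\gamma_{t})-\partial_{t}(\gamma^{-1}\gamma_{s})=-[\gamma^{-1}\gamma_{s},\gamma^{-1}\gamma_{t}]$, and thus
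\begin{equation}\label{eq:curvature-body}
  (D_{s}D_{t}-D_{t}D_{s})\theta=K\theta+\theta K^{\star},\qquad K=\frac{a^{2}-1}{4}\,[\gamma^{-1}\gamma_{s},\gamma^{-1}\gamma_{t}],
\end{equation}
where $K^{\star}$ is the dual of $K$. A fluid can only follow those paths in $\Met(\body)$ which come from motions. We therefore rewrite the transport and its curvature in terms of velocity fields.

\subsection{The transport group}

For a traceless matrix $m=S+\Omega$, with $S\in\Sym_{0}$ and $\Omega\in\so(d)$, define an affine vector field on $\Sym$ by
\begin{equation*}
  Y_{m}(\tau):=(\Omega+aS)\tau+\tau(\Omega+aS)^{t}+2S.
\end{equation*}
If $\xi$ is a field of traceless matrices, $Y_{\xi}$ denotes the \emph{vertical} vector field $(0,Y_{\xi(x)}(\tau))$ on $\TT^{d}\times\Sym$. The \emph{horizontal lift} of a divergence-free field $u$ is
\begin{equation*}
  X_{u}:=u\cdot\partial_{x}+Y_{\nabla u}.
\end{equation*}
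Equation~\eqref{eq:constitutive} says that the graph of $\tau$ is carried by the flow of $X_{u}+R$.

Let $\Aut$ be the group of diffeomorphisms $g(x,\tau)=(\varphi(x),L(x)(\tau))$ of $\TT^{d}\times\Sym$ for which each $L(x)$ is affine. With the $\Cinf$ topology on $(\varphi,L)$, it is a topological group. It acts continuously on stress fields by $(g\tau)(\varphi(x))=L(x)(\tau(x))$, and we say that $g$ \emph{covers} $\varphi$.

\begin{defn}
  The \emph{transport group} $\cG\subset\Aut$ is the set of time-one maps of the fields $X_{u(t)}$, where $u$ is smooth and divergence-free on $[0,1]\times\TT^{d}$.
\end{defn}

As $X_{u}$ is linear in $u$, reparametrizing a motion does not change its transport, and retracing it gives the inverse transport. Hence $\cG$ is a group. Each $\varphi\in\SDiff$ is covered by some $g\in\cG$. Such a $g$ preserves $\cO$-valued fields, and~\eqref{eq:scalar} with $R=0$ gives
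\begin{equation}\label{eq:q-invariant}
  q(g\tau)\circ\varphi=q(\tau).
\end{equation}

\subsection{Curvature}

Denoting by $m^{s}$ the symmetric part of $m$, we set
\begin{equation*}
  [m,m']_{a}:=[m,m']+(a^{2}-1)[m^{s},m'^{s}].
\end{equation*}
This is the usual commutator as soon as one argument is skew-symmetric.

\begin{lem}\label{lem:brackets}
  For divergence-free fields $u,v$ and fields of traceless matrices $\xi,\xi'$, we have
  \begin{gather}
    [Y_{\xi},Y_{\xi'}]=-Y_{[\xi,\xi']_{a}},\qquad[X_{u},Y_{\xi}]=Y_{u\cdot\nabla\xi-[\nabla u,\xi]_{a}}, \label{eq:brackets}
    \\
    [X_{u},X_{v}]-X_{[u,v]}=(1-a^{2})\,Y_{[\bd(u),\bd(v)]}. \label{eq:curvature}
  \end{gather}
\end{lem}

\begin{proof}
  Suppose that $a\ne0$ and set $m_{a}=\Omega+aS$. In the variable $A$, the field $Y_{m}$ is the linear field $A\mapsto m_{a}A+Am_{a}^{t}$, and $[m_{a},m'_{a}]=([m,m']_{a})_{a}$. The bracket of two linear vector fields is minus their commutator, which gives the first formula. It extends to $a=0$ by continuity, and the second formula follows from it. We get likewise
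  \begin{equation*}
    [X_{u},X_{v}]=[u,v]\cdot\partial_{x}+Y_{u\cdot\nabla(\nabla v)-v\cdot\nabla(\nabla u)-[\nabla u,\nabla v]_{a}},
  \end{equation*}
  where $[u,v]=u\cdot\nabla v-v\cdot\nabla u$. Since $\nabla[u,v]=u\cdot\nabla(\nabla v)-v\cdot\nabla(\nabla u)-[\nabla u,\nabla v]$, we obtain~\eqref{eq:curvature}.
\end{proof}

\begin{rem}
  Formula~\eqref{eq:curvature} is the Eulerian counterpart of~\eqref{eq:curvature-body}. It says that a small cycle of two non-coaxial strains rotates the stress without moving the particles.
\end{rem}

\section{A holonomy theorem for non-flat objective rates}
\label{sec:holonomy}

In finite dimension, the holonomy of a connection is generated by its curvature~\cite{AS1953}. The next result is of the same nature. It states that, when the curvature does not vanish, motions can imitate the effect on the stress of \emph{any} traceless strain rate field, whether or not it is a symmetrized gradient.

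\begin{thm}\label{thm:holonomy}
  If $a^{2}\ne1$, then $\exp(Y_{\xi})\in\overline{\cG}$ for every $\xi\in\Cinf(\TT^{d},\Sym_{0})$.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:Lie-algebra}, the vector fields whose flow lies in $\overline{\cG}$ form a closed Lie algebra $\fL$. It contains all the $X_{u}$. Let $N$ be the closed vector space of smooth fields $\xi$ of traceless matrices such that $Y_{\xi}\in\fL$. By Lemma~\ref{lem:brackets}, for all divergence-free fields $u,v$, the space $N$ contains $[\bd(u),\bd(v)]$ and is stable under the operations
  \begin{equation}\label{eq:operations}
    \xi\mapsto\big[[\bd(u),\bd(v)],\xi\big],\qquad\xi\mapsto u\cdot\nabla\xi-[\nabla u,\xi]_{a}.
  \end{equation}
  Fix a small open ball $B\subset\TT^{d}$, with Cartesian coordinates $x_{i}$, and let $N_{B}$ be the space of elements of $N$ with compact support in $B$. A polynomial divergence-free field is the divergence of a skew-symmetric matrix field. Cutting off the latter, we see that it coincides on $B$ with a divergence-free field on $\TT^{d}$. Therefore $N_{B}$ is stable under~\eqref{eq:operations} for all polynomial divergence-free $u$ and $v$.

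  Take first $u$ and $v$ linear. Since commutators of elements of $\Sym_{0}$ span $\so(d)$, the space $N_{B}$ is stable under $\ad\Omega$ for each constant $\Omega\in\so(d)$. As $\exp(\ad\Omega)$ is a polynomial in $\ad\Omega$, it is stable under $\xi\mapsto Q\xi Q^{-1}$ for each constant $Q\in\SO(d)$. It is also stable under the Casimir operator
  \begin{equation*}
    \mathsf{C}:=\sum_{j<k}(\ad\Omega_{jk})^{2},\qquad\Omega_{jk}:=E_{jk}-E_{kj},
  \end{equation*}
  which equals $-2(d-2)$ on $\so(d)$ and $-2d$ on $\Sym_{0}$. These two values are distinct, so that $\xi\in N_{B}$ implies $\xi^{s}\in N_{B}$.

  Take next $u=x_{i}e_{i}-x_{j}e_{j}$ and $v=x_{i}^{2}e_{j}$, with $i\ne j$. Then
  \begin{equation*}
    [\bd(u),\bd(v)]=[E_{ii}-E_{jj},\,x_{i}(E_{ij}+E_{ji})]=2x_{i}\Omega_{ij}.
  \end{equation*}
  The conjugates of $\Omega_{ij}$ under $\SO(d)$ span $\so(d)$. Hence $N_{B}$ is stable under $x_{i}\ad\Omega$ for every $\Omega\in\so(d)$, and thus under $x_{i}\mathsf{C}$. It follows that the space $N_{B}^{s}$ of symmetric elements of $N_{B}$ is stable under multiplication by polynomials.

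  Now let $y\in B$. Choose $u,v$ with compact support in $B$ and affine near $y$, such that the field $\xi=[\bd(u),\bd(v)]\in N_{B}$ does not vanish at $y$. Choose $S\in\Sym_{0}$ which does not commute with $\xi(y)$. The second operation in~\eqref{eq:operations}, for the field $Sx$, gives $(Sx)\cdot\nabla\xi-[S,\xi]\in N_{B}$. Its symmetric part $-[S,\xi]$ belongs to $N_{B}^{s}$ and does not vanish at $y$. The representation of $\SO(d)$ on $\Sym_{0}$ is irreducible, so finitely many conjugates $\xi_{1},\dots,\xi_{r}\in N_{B}^{s}$ of this field form a basis of $\Sym_{0}$ at each point of a neighborhood of $y$.

  Any $\Sym_{0}$-valued field supported in this neighborhood is a sum $\sum c_{j}\xi_{j}$, with $c_{j}\in\Cinf_{c}(B)$. Approximating the $c_{j}$ by polynomials in $\Cinf(\overline{B})$, we find that it belongs to $N$. Since $B$ and $y$ are arbitrary, a partition of unity gives $\Cinf(\TT^{d},\Sym_{0})\subset N$.
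\end{proof}

\begin{cor}\label{cor:orbits}
  Suppose that $a^{2}\ne1$. Let $\tau_{0},\tau_{1}$ be smooth $\cO$-valued fields such that $q(\tau_{1})\circ\varphi=q(\tau_{0})$ for some $\varphi\in\SDiff$. Then $\tau_{1}$ belongs to the closure of the orbit $\cG\tau_{0}$.
\end{cor}

\begin{proof}
  By~\eqref{eq:q-invariant}, after applying an element of $\cG$ which covers $\varphi$, we may assume that $\tau_{i}=\Theta(\varrho,n_{i})$ with the same function $\varrho$. For symmetric $\xi$, the mapping $\exp(Y_{\xi})$ is $A\mapsto e^{a\xi}Ae^{a\xi}$ if $a\ne0$, and $\tau\mapsto\tau+2\xi$ if $a=0$. In the first case, apply Theorem~\ref{thm:holonomy} to $\xi=-n_{0}/(2a)$ and then to $\xi=n_{1}/(2a)$. In the second case, take $\xi=(n_{1}-n_{0})/2$.
\end{proof}

\section{Control of the velocity}
\label{sec:velocity}

Corollary~\ref{cor:orbits} uses arbitrary motions, whereas only forces in $\cF$ are at our disposal. This section removes the difference, for all $a$ and all $R$. The main step is to change the velocity without changing the stress.

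\begin{prop}\label{prop:kick}
  For all states $(u_{0},\tau_{0})$ and $(u_{1},\tau_{0})$, we have $(u_{0},\tau_{0})\lead{0}(u_{1},\tau_{0})$.
\end{prop}

The two proofs below adapt known methods for Newtonian fluids. For (L), it is Coron's return method~\cite{Cor1996,CF1996,Gla2000}, applied to a motion which retraces itself and hence has trivial holonomy. For (F), it is the saturation method of Agrachev--Sarychev and Shirikyan~\cite{AS2005,Shi2006}, in the short-time form of~\cite{GHM2018}.

\subsection{Localized forces}

\begin{lem}\label{lem:flush}
  There exist a finite open cover $(O_{j})$ of $\TT^{d}$, open intervals $J_{j}\subset(0,1)$ and a field $\bar h\in\Cinf_{c}((0,1)\times\omega,\RR^{d})$ with the following properties. The flow $\varphi_{t}$ of $\bar u:=\PP\bar h$ satisfies $\varphi_{t}(O_{j})\subset\omega$ for $t\in J_{j}$, and the time-one map of $X_{\bar u}$ is the identity.
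\end{lem}

\begin{proof}
  Fix a small ball $B$ with $\overline{B}\subset\omega$, and let $y\notin\overline{B}$. We claim that the vectors $(\PP h)(y)$, for $h\in\Cinf_{c}(B,\RR^{d})$, span $\RR^{d}$. Let $G$ be the Green function of the Laplacian on $\TT^{d}$. If $c$ is orthogonal to all these vectors, then $\nabla(c\cdot\nabla G)$ vanishes on $y-B$. By analyticity, $c\cdot\nabla G$ is constant on $\TT^{d}\setminus\{0\}$, and the singularity of $G$ forces $c=0$.

  By the inverse function theorem, the orbit of $y$ under finite compositions of flows of the fields $\PP h$ contains a neighborhood of $y$. The connected set $\TT^{d}\setminus\overline{B}$ lies thus in one orbit, and it meets $\omega$. Hence each point of $\TT^{d}$ has a neighborhood which is carried into $\omega$ by such a composition (the identity, for points of $\overline{B}$). Extract a finite cover $(O_{j})$. For each $j$ in turn, carry $O_{j}$ into $\omega$, wait during an interval $J_{j}$, and retrace the motion. A reparametrization of time makes the resulting field smooth and compactly supported in $(0,1)$.
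\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kick} in case \emph{(L)}]
  Let $(\chi_{j})$ be a partition of unity subordinate to $(O_{j})$. Let $\beta_{j}(t)$ be smooth functions going from $0$ to $1$, with $\beta_{j}'$ supported in $J_{j}$. Identifying vector fields with one-forms, we define the push-forward of one-forms
  \begin{equation*}
    m(t):=(\varphi_{t})_{*}\Big(u_{0}+\sum_{j}\beta_{j}(t)\chi_{j}\,(u_{1}-u_{0})\Big).
  \end{equation*}
  Then
  \begin{equation*}
    h:=\partial_{t}m+\bar u\cdot\nabla m+(\nabla\bar u)^{t}m=\sum_{j}\beta_{j}'\,(\varphi_{t})_{*}\big(\chi_{j}(u_{1}-u_{0})\big)
  \end{equation*}
  is supported in $\omega$. The Lie derivative of an exact form is exact. So, writing $\equiv$ for equality modulo gradients, the field $v:=\PP m$ satisfies
  \begin{equation*}
    \partial_{t}v+\bar u\cdot\nabla v+(\nabla\bar u)^{t}v\equiv h,\qquad v(0)=u_{0},\qquad v(1)=u_{1}.
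  \end{equation*}
  Since $\bar u\equiv\bar h$, we have $\bw(\bar u)=\bw(\bar h)$, and therefore
  \begin{align*}
    \partial_{t}\bar u+\bar u\cdot\nabla\bar u                            & \equiv f_{2}:=\partial_{t}\bar h+2\bw(\bar h)\bar u,
    \\
    \partial_{t}v+\bar u\cdot\nabla v+v\cdot\nabla\bar u-\nu\Delta\bar u & \equiv f_{1}:=h+2\bw(\bar h)v-\nu\Delta\bar h.
  \end{align*}
  Both $f_{1}$ and $f_{2}$ are supported in $\omega$. Let $\sigma(t)$ be the transport of $\tau_{0}$ by the flow of $X_{\bar u}$, so that $\sigma(1)=\tau_{0}$. For $0\le t\le\varepsilon$, set
  \begin{equation*}
    U(t)=(\varepsilon^{-1}\bar u+v)(t/\varepsilon),\qquad\Sigma(t)=\sigma(t/\varepsilon),\qquad f(t)=(\varepsilon^{-2}f_{2}+\varepsilon^{-1}f_{1})(t/\varepsilon).
  \end{equation*}
  When $(U,\Sigma,f)$ is inserted in~\eqref{eq:momentum}--\eqref{eq:constitutive}, the terms of order $\varepsilon^{-2}$ and $\varepsilon^{-1}$ cancel, for a suitable pressure. The residual is bounded in each $H^{s}$, and is thus $O(\varepsilon)$ in $L^{1}(0,\varepsilon;H^{s})$. Moreover, $\int_{0}^{\varepsilon}\|U\|_{s+1}\,dt$ and $\sup\|\Sigma\|_{s+1}$ are bounded, and $\Sigma$ stays in a fixed compact subset of $\cO$. By Lemma~\ref{lem:stability}, for small $\varepsilon$, the solution issued from $(u_{0},\tau_{0})$ exists on $[0,\varepsilon]$ and ends at distance $O(\varepsilon)$ from $(u_{1},\tau_{0})$ in $H^{s}$.
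\end{proof}

\subsection{Low Fourier modes}

\begin{proof}[Proof of Proposition~\ref{prop:kick} in case \emph{(F)}]
  Let $\cV$ be the set of smooth divergence-free fields $\zeta$ such that $(u,\tau)\lead{0}(u+c\zeta,\tau)$ for all $c\in\RR$ and all $(u,\tau)\in\cX$. By Lemma~\ref{lem:arrows}, it is a closed vector space, and it suffices to show that it contains all Fourier modes. It contains $\cF$, by Lemma~\ref{lem:stability} applied on $[0,\varepsilon]$ to $U=u+t\varepsilon^{-1}c\zeta$, $\Sigma=\tau$ and $f=\varepsilon^{-1}c\zeta$.

  Let $\zeta\in\cV$. On $[0,\varepsilon]$, the pair
  \begin{equation*}
    U=\varepsilon^{-1/2}\zeta+u-t\varepsilon^{-1}\PP(\zeta\cdot\nabla\zeta),\qquad\Sigma=\tau
  \end{equation*}
  solves the unforced equations with a residual $O(\varepsilon^{1/2})$ in $L^{1}(0,\varepsilon;H^{s})$. Add $\varepsilon^{-1/2}\zeta$ to the velocity, let the fluid evolve freely during the time $\varepsilon$, and subtract $\varepsilon^{-1/2}\zeta$. As $\varepsilon\to0$, Lemmas~\ref{lem:stability} and~\ref{lem:arrows} give
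  \begin{equation}\label{eq:quadratic}
    (u,\tau)\lead{0}(u-\PP(\zeta\cdot\nabla\zeta),\tau).
  \end{equation}

  Say that $k\in\ZZ^{d}\setminus\{0\}$ is \emph{good} if $p\cos(k\cdot x+\alpha)\in\cV$ for all $p\perp k$ and all $\alpha$. Let $k,l$ be good, non-collinear and of different lengths. Set $\zeta_{1}=p\cos(k\cdot x+\alpha)$ and $\zeta_{2}=r\cos(l\cdot x+\beta)$, with $p\perp k$ and $r\perp l$. Since $\zeta_{i}\cdot\nabla\zeta_{i}=0$, relation~\eqref{eq:quadratic} for the fields $c\zeta_{1}+\zeta_{2}$, $c\in\RR$, shows that $\PP(\zeta_{1}\cdot\nabla\zeta_{2}+\zeta_{2}\cdot\nabla\zeta_{1})\in\cV$. Adding the same field for the phases $(\alpha+\pi/2,\beta-\pi/2)$, we get
  \begin{equation*}
    \PP\big(b\sin((k+l)\cdot x+\alpha+\beta)\big)\in\cV,\qquad b:=(p\cdot l)r+(r\cdot k)p.
  \end{equation*}
  Let $\perp$ denote a quarter turn in the plane of $k$ and $l$. For $p=k^{\perp}$ and $r=l^{\perp}$, the vector $b$ lies in this plane and $b\cdot(k+l)^{\perp}=(k^{\perp}\cdot l)(|l|^{2}-|k|^{2})\ne0$. If $d=3$, $p=k^{\perp}$ and $r\ne0$ is normal to the plane, then $b$ is a non-zero multiple of $r$. Thus $k+l$ is good.

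  All non-zero vectors of $\{-1,0,1\}^{d}$ are good. Any other integer vector which is not on a coordinate axis is a sum $k\pm e_{i}$, where $k$ is not on an axis and has smaller $\ell^{1}$ norm, so it is good by induction. Finally, $ne_{i}=(ne_{i}+e_{j})-e_{j}$, with $j\ne i$, is good for $n\ne0$.
\end{proof}

\subsection{Arbitrary velocity histories}

\begin{thm}\label{thm:histories}
  Let $v$ be a smooth divergence-free field on $[0,T]\times\TT^{d}$, where $T>0$, and let $\sigma$ be a smooth $\cO$-valued solution of the constitutive law~\eqref{eq:constitutive} with velocity $v$. Then, for all smooth divergence-free fields $u_{0},u_{1}$,
  \begin{equation*}
    (u_{1},\sigma(T))\in\overline{\cR_{T}(u_{0},\sigma(0))}.
  \end{equation*}
\end{thm}

\begin{proof}
  The pair $(v,\sigma)$ solves~\eqref{eq:momentum} with the force $b:=\PP(\partial_{t}v+v\cdot\nabla v-\nu\Delta v-\kappa\dive\sigma)$, which we replace by a sequence of impulses. Let $\delta=T/m$ and $t_{j}=j\delta$, and set
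  \begin{equation*}
    U(t):=v(t)-\int_{t_{j}}^{t}b\,dt'\quad\text{for }t_{j}\le t<t_{j+1},\qquad\Sigma:=\sigma.
  \end{equation*}
  Between the times $t_{j}$, this pair solves the unforced equations with a residual $O(\delta)$ in each $H^{s}$. By Lemma~\ref{lem:stability}, the unforced solution issued from $(v(0),\sigma(0))$, to whose velocity we add the jumps of $U$, ends at distance $O(\delta)$ from $(v(T),\sigma(T))$. Proposition~\ref{prop:kick} applies to each jump, and also to the changes from $u_{0}$ to $v(0)$ and from $v(T)$ to $u_{1}$. By points (1) and (2) of Lemma~\ref{lem:arrows}, $(u_{0},\sigma(0))\lead{T}(u_{1},\sigma(T))$. The same holds with any $t<T$ in place of $T$, and point (3) concludes.
\end{proof}

Taking $v=0$, we obtain the global approximate controllability of the velocity.

\begin{cor}\label{cor:velocity}
  For the linear relaxation, any $a\in\RR$, any $T>0$, any state $(u_{0},\tau_{0})$ and any smooth divergence-free field $u_{1}$, we have $(u_{1},e^{-T/\lambda}\tau_{0})\in\overline{\cR_{T}(u_{0},\tau_{0})}$.
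\end{cor}

Taking $v$ large instead, we recover parallel transport.

\begin{cor}\label{cor:transport}
  If $(u_{0},\tau_{0})$ and $(u_{1},\tau_{1})$ are states and $\tau_{1}\in\overline{\cG\tau_{0}}$, then $(u_{0},\tau_{0})\lead{0}(u_{1},\tau_{1})$.
\end{cor}

\begin{proof}
  Let $g$ be the time-one map of $X_{v(t)}$. For the velocity $\varepsilon^{-1}v(t/\varepsilon)$, the stress at time $\varepsilon$ is given by the time-one map of $X_{v(t)}+\varepsilon R$. Flows depend smoothly on parameters, so this stress exists for small $\varepsilon$ and tends to $g\tau_{0}$ in $\Cinf$. Theorem~\ref{thm:histories} and Lemma~\ref{lem:arrows} give $(u_{0},\tau_{0})\lead{0}(u_{1},g\tau_{0})$, and we pass to the closure by the same lemma.
\end{proof}

\section{The reachable set for non-flat objective rates}
\label{sec:reachable}

We can now prove that, when the curvature does not vanish, the scalar equation~\eqref{eq:scalar} is the only constraint which survives approximation. Given a smooth function $\varrho_{0}$, let $\cQ_{T}(\varrho_{0})$ be the set of final values $\varrho(T,\cdot)$ of the solutions on $[0,T]\times\TT^{d}$ of
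\begin{equation}\label{eq:ODE}
  \partial_{t}\varrho=F(\varrho,n(t,x)),\qquad\varrho(0,\cdot)=\varrho_{0},
\end{equation}
where $n$ is any $\Sym_{0}$-valued field, smooth in $x$ and piecewise smooth in $t$. This is a scalar ordinary differential equation, in which $x$ is a parameter and $n$ is a free control.

\begin{thm}\label{thm:main}
  Suppose that $a^{2}\ne1$. Let $R$ be any smooth relaxation and let $\cF$ be given by \emph{(L)} or \emph{(F)}. For every $(u_{0},\tau_{0})\in\cX$ and every $T>0$, the reachable set $\cR_{T}(u_{0},\tau_{0})$ has the same closure as
  \begin{equation}\label{eq:main}
    \big\{(u_{1},\tau_{1})\in\cX;\;q(\tau_{1})\circ\varphi\in\cQ_{T}(q(\tau_{0}))\text{ for some }\varphi\in\SDiff\big\}.
  \end{equation}
\end{thm}

\begin{proof}
  Composing~\eqref{eq:scalar} with the flow of $u$, we see that $\cR_{T}(u_{0},\tau_{0})$ is contained in~\eqref{eq:main}.

  Conversely, Corollaries~\ref{cor:orbits} and~\ref{cor:transport} show that, for any two states,
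  \begin{equation}\label{eq:fast}
    q(\tau')\circ\psi=q(\tau)\text{ for some }\psi\in\SDiff\quad\Longrightarrow\quad(u,\tau)\lead{0}(u',\tau').
  \end{equation}
  Let $S_{t}$ be the local flow of $R$ on $\cO$. Theorem~\ref{thm:histories}, with $v=0$, gives
  \begin{equation}\label{eq:slow}
    (0,\tau)\lead{\delta}(0,S_{\delta}\circ\tau)
  \end{equation}
  whenever the right-hand side is defined. We alternate these two moves.

  Let $(\varrho,n)$ solve~\eqref{eq:ODE} with $\varrho_{0}=q(\tau_{0})$, and let $[t',t'']$ be an interval on which $n$ is smooth. Set $\delta=(t''-t')/m$, $t_{j}=t'+j\delta$, and define
  \begin{equation*}
    \varrho^{0}:=\varrho(t'),\qquad\varrho^{j+1}:=q\big(S_{\delta}(\Theta(\varrho^{j},n(t_{j})))\big).
  \end{equation*}
  By the definition of $F$, we have
  \begin{equation*}
    \varrho^{j+1}=\varrho^{j}+\delta F(\varrho^{j},n(t_{j}))+\delta^{2}H(\delta,\varrho^{j},n(t_{j})),
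  \end{equation*}
  with $H$ smooth. By Lemma~\ref{lem:scheme}, the $\varrho^{j}$ are well defined for large $m$, and $\varrho^{m}\to\varrho(t'')$ in $\Cinf$. Moreover, \eqref{eq:fast} and~\eqref{eq:slow} give $(0,\Theta(\varrho^{j},0))\lead{\delta}(0,\Theta(\varrho^{j+1},0))$. By Lemma~\ref{lem:arrows},
  \begin{equation*}
    (0,\Theta(\varrho(t'),0))\lead{t''-t'}(0,\Theta(\varrho(t''),0)).
  \end{equation*}
  Let now $\tau_{1}=\Theta(\varrho(T)\circ\varphi^{-1},n_{1})$ with $\varphi\in\SDiff$. Concatenating finitely many such intervals, and using~\eqref{eq:fast} at both ends, we get
  \begin{equation*}
    (u_{0},\tau_{0})\lead{t}\big(u_{1},\Theta(\varrho(t)\circ\varphi^{-1},n_{1})\big),\qquad0<t<T.
  \end{equation*}
  We let $t\to T$ and apply point (3) of Lemma~\ref{lem:arrows}.
\end{proof}

\begin{rem}
  The theorem cannot be obtained by linearization at rest. For the linearized law $\partial_{t}\tau+\tau/\lambda=2\bd(u)$, the field $\tau(T)-e^{-T/\lambda}\tau_{0}$ is always a symmetrized gradient, and the parameter $a$ has disappeared. It is the quadratic term~\eqref{eq:curvature} which removes this constraint.
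\end{rem}

\section{Viscoelastic models in the literature}
\label{sec:models}

We now make the reachable set explicit for the usual models. In all statements, $T>0$ is arbitrary and $\cF$ is given by (L) or (F). The relaxation is linear, except in Section~\ref{subsec:PTT}.

\subsection{Co-rotational model}

This is the case $a=0$. We have $F(\varrho,n)=-\varrho/\lambda$, and Theorem~\ref{thm:main} becomes the following statement.

\begin{thm}\label{thm:corotational}
  If $a=0$, then $\overline{\cR_{T}(u_{0},\tau_{0})}$ is the closure of the set of states $(u_{1},\tau_{1})$ such that $(\tr\tau_{1})\circ\varphi=e^{-T/\lambda}\tr\tau_{0}$ for some $\varphi\in\SDiff$. In particular, the system is globally approximately controllable, in any time, on the invariant space of states with traceless stress.
\end{thm}

\subsection{Johnson--Segalman model}

For $a\ne0$, equation $d_{a}A/dt=(I-A)/\lambda$ and~\eqref{eq:coordinates} give
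\begin{equation}\label{eq:F-JS}
  \lambda F(\varrho,n)=c(n)-\varrho,\qquad c(n):=\frac{1}{d}\tr e^{-n}-1.
\end{equation}
We have $c(n)\ge0$ by the inequality of arithmetic and geometric means. Conversely, any smooth positive function $c$ is equal to $c(n)$ for the smooth field
\begin{equation}\label{eq:n-of-c}
  n=\operatorname{arcosh}(1+dc/2)\,(E_{11}-E_{22}).
\end{equation}

\begin{thm}\label{thm:JS}
  If $a\ne0,\pm1$, then $\overline{\cR_{T}(u_{0},\tau_{0})}$ is the closure of the set of states $(u_{1},\tau_{1})$ such that
  \begin{equation}\label{eq:JS}
    q(\tau_{1})\circ\varphi\ge e^{-T/\lambda}q(\tau_{0})\quad\text{for some }\varphi\in\SDiff.
  \end{equation}
  In particular,
  \begin{equation}\label{eq:JS-rest}
    \overline{\cR_{T}(u_{0},0)}=\{(u_{1},\tau_{1})\in\cX;\;\det(I+a\tau_{1})\ge1\}.
  \end{equation}
\end{thm}

\begin{proof}
  Inequality~\eqref{eq:JS} holds on the set~\eqref{eq:main}, because $c(n)\ge0$. Conversely, multiplying $I+a\tau_{1}$ by $1+\varepsilon$, we may assume that~\eqref{eq:JS} is strict. Define a time-independent field $n$ by~\eqref{eq:n-of-c}, with
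  \begin{equation*}
    c:=\frac{q(\tau_{1})\circ\varphi-e^{-T/\lambda}q(\tau_{0})}{1-e^{-T/\lambda}}>0.
  \end{equation*}
  The solution of~\eqref{eq:ODE} is $\varrho(t)=e^{-t/\lambda}q(\tau_{0})+(1-e^{-t/\lambda})c$. It stays greater than $-1$ and equals $q(\tau_{1})\circ\varphi$ at time $T$.
\end{proof}

\subsection{Phan-Thien--Tanner model}
\label{subsec:PTT}

Here $R(\tau)=-k(\tr\tau)\tau/\lambda$, where we assume that $k$ is smooth, positive and non-decreasing, as in the exponential version of the model.

\begin{thm}
  If $0<a<1$, formula~\eqref{eq:JS-rest} holds for this relaxation.
\end{thm}

\begin{proof}
  We have $\lambda F=k(\tr\tau)(c(n)-\varrho)\ge-k(\tr\tau)\varrho$, so that $\varrho$ stays non-negative if $\varrho_{0}=0$. Conversely, let $\varrho_{1}>0$ be smooth and set $\varrho(t)=t\varrho_{1}/T$. With $n$ given by~\eqref{eq:n-of-c}, we have $\tr e^{n}=d(1+c)$, and~\eqref{eq:ODE} reads
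  \begin{equation*}
    k\Big(\frac{d}{a}\big((1+\varrho)(1+c)-1\big)\Big)\,(c-\varrho)=\frac{\lambda\varrho_{1}}{T}.
  \end{equation*}
  For $c\ge\varrho$, the left-hand side increases from $0$ to $+\infty$, with a positive derivative. The equation has thus a smooth solution $c(t,x)>\varrho\ge0$. Hence $\cQ_{T}(0)$ contains all smooth positive functions, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Oldroyd-A and Oldroyd-B models}

For $a=\pm1$, the curvature vanishes and parallel transport depends only on the final configuration. Let us regard $A=I+a\tau$ as a contravariant tensor if $a=1$, and as a covariant tensor if $a=-1$. Then $d_{a}/dt$ is the sum of $\partial_{t}$ and the Lie derivative, and an element of $\cG$ which covers $\varphi$ acts by the push-forward $A\mapsto\varphi_{*}A$. Let $\cC$ be the closed convex hull, in $\Cinf(\TT^{d},\Sym)$, of the set $\{\psi_{*}I;\;\psi\in\SDiff\}$.

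\begin{thm}\label{thm:OB}
  If $a=\pm1$, then $\overline{\cR_{T}(u_{0},\tau_{0})}$ is the closure of the set of states $(u_{1},\tau_{1})$ such that
  \begin{equation*}
    I+a\tau_{1}=e^{-T/\lambda}\varphi_{*}(I+a\tau_{0})+(1-e^{-T/\lambda})\,C,\qquad\varphi\in\SDiff,\quad C\in\cC.
  \end{equation*}
\end{thm}

\begin{proof}
  Along a motion $\varphi_{t}$, we have $\lambda\,\partial_{t}(\varphi_{t}^{*}A)=\varphi_{t}^{*}I-\varphi_{t}^{*}A$. This gives the classical integral form of the model,
  \begin{equation}\label{eq:integral}
    A(T)=e^{-T/\lambda}(\varphi_{T})_{*}A(0)+\frac{1}{\lambda}\int_{0}^{T}e^{-(T-t)/\lambda}(\varphi_{T}\circ\varphi_{t}^{-1})_{*}I\,dt,
  \end{equation}
  and thus one inclusion. For the other one, it is enough to treat a finite convex combination $C=\sum_{j=1}^{m}c_{j}(\psi_{j})_{*}I$, with $c_{j}>0$. Choose $0=t_{0}<\dots<t_{m}=T$ such that
  \begin{equation*}
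    e^{-(T-t_{j})/\lambda}-e^{-(T-t_{j-1})/\lambda}=(1-e^{-T/\lambda})\,c_{j}.
  \end{equation*}
  At time $t_{j-1}$, transport the stress to the configuration $\psi_{j}^{-1}\circ\varphi$ (Corollary~\ref{cor:transport}), and let it relax until time $t_{j}$ (Corollary~\ref{cor:velocity}). Interrupt the last relaxation at a time $t<T$, and transport the stress to the configuration $\varphi$. We obtain $(u_{0},\tau_{0})\lead{t}(u_{1},\tau^{t})$, where $I+a\tau^{t}$ is given by~\eqref{eq:integral} at time $t$, for this piecewise constant path of configurations. As $t\to T$, we have $\tau^{t}\to\tau_{1}$, and point (3) of Lemma~\ref{lem:arrows} concludes.
\end{proof}

By~\eqref{eq:F-JS}, the pointwise inequality~\eqref{eq:JS} is still necessary. We finally show that it is not sufficient. We use the rigidity theorem of Kupferman, Maor and Shachar~\cite{KMS2019}, in the following form. Let $M$ and $M'$ be closed oriented Riemannian manifolds of the same dimension. If there are smooth mappings $\psi_{n}:M\to M'$ such that the distance from $d\psi_{n}$ to the orientation-preserving linear isometries tends to $0$ in $L^{2}(M)$, then there is a smooth isometric immersion of $M$ into $M'$.

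\begin{prop}\label{prop:obstruction}
  Suppose that $a=\pm1$. Let $(u_{1},\tau_{1})\in\overline{\cR_{T}(u_{0},0)}$ and $A_{1}=I+a\tau_{1}$.
  \begin{enumerate}
    \item The mean value of $A_{1}-I$ over $\TT^{d}$ is positive semi-definite.
    \item If $\det A_{1}=1$ everywhere, then the Riemannian metric $A_{1}^{-a}$ is flat.
  \end{enumerate}
\end{prop}

\begin{proof}
  By Theorem~\ref{thm:OB}, $A_{1}\in\cC$. For $\psi\in\SDiff$, the mean value of $\psi_{*}I$ is that of $GG^{t}$, where $G=\nabla\psi$ if $a=1$ and $G=(\nabla(\psi^{-1}))^{t}$ if $a=-1$. Since $\psi$ is isotopic to the identity, the mean value of $G$ is $I$. The mean value of $GG^{t}-I$ is therefore that of $(G-I)(G-I)^{t}$, which proves (1).

  For (2), consider the continuous affine functional
  \begin{equation*}
    \ell(C):=\int_{\TT^{d}}\big(\tr(A_{1}^{-1}C)-d\big)\,dx.
  \end{equation*}
  Let $s_{i}$ be the singular values of the differential of $\psi:(\TT^{d},I)\to(\TT^{d},A_{1}^{-1})$ if $a=1$, and of $\psi^{-1}:(\TT^{d},A_{1})\to(\TT^{d},I)$ if $a=-1$. Their product is $1$, so that $\sum s_{i}\ge d$ and
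  \begin{equation*}
    \ell(\psi_{*}I)=\int_{\TT^{d}}\Big(\sum_{i}s_{i}^{2}-d\Big)dx\ge\int_{\TT^{d}}\sum_{i}(s_{i}-1)^{2}\,dx.
  \end{equation*}
  Since $\ell(A_{1})=0$ and $A_{1}\in\cC$, the infimum of $\ell(\psi_{*}I)$ over $\psi$ is $0$. The rigidity theorem gives an isometric immersion of one of the tori $(\TT^{d},I)$ and $(\TT^{d},A_{1}^{-a})$ into the other. It is a surjective local isometry, and hence $A_{1}^{-a}$ is flat.
\end{proof}

\begin{exam}
  Let $d=2$ and start from rest. The conformation tensors $\diag(1/2,4)$ and $\diag(e^{\sin x_{1}},e^{-\sin x_{1}})$ can be approached in any time for every $a\ne0,\pm1$, however close to $\pm1$. Neither can be approached when $a=\pm1$: the first one violates (1) and the second one violates (2).
\end{exam}

\section{Conclusion}

We have determined the closure of the reachable set for the nonlinear Oldroyd equations on the torus, with a force which is localized or finite-dimensional. The momentum equation imposes no restriction on it (Theorem~\ref{thm:histories}), so that all obstructions come from the constitutive law. They are decided by the covariant derivative on $\Met(\body)$ which represents the objective rate. If it is curved, holonomy acts on each particle independently, and a single scalar equation remains (Theorem~\ref{thm:main}). If it is flat, the stress is a weighted mean over past configurations and retains a trace of their compatibility (Theorem~\ref{thm:OB} and Proposition~\ref{prop:obstruction}). Within the Gordon--Schowalter family, the Oldroyd-A and Oldroyd-B fluids are thus the two exceptions.

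The controls which we construct are large, and we have not estimated their cost. The proofs do not cover exact controllability, nor solid walls, along which fast motions create boundary layers, nor the Maxwell case $\nu=0$, since viscosity is used in Lemma~\ref{lem:stability}.

\appendix

\section{A stability estimate}

In the following estimate, the reference velocity enters only through its integral in time, which is what allows fast motions. We consider a pair $(U,\Sigma)$ on $[0,T]\times\TT^{d}$, smooth in $x$ and piecewise smooth in $t$, with $\dive U=0$. The field $\Sigma$ is continuous in time, while $U$ may have finitely many jumps. Between the jumps, $(U,\Sigma)$ is assumed to solve~\eqref{eq:momentum}--\eqref{eq:constitutive} for some pressure and some force $f$, with a \emph{residual} $e=(e_{1},e_{2})$ added to the right-hand sides. Given $z_{0}\in\cX$, let $z=(u,\tau)$ be the solution issued from $z_{0}$ with the force $f$, restarted at each jump of $U$ after the same jump has been added to $u$.

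\begin{lem}\label{lem:stability}
  Let $s\ge3$ be an integer, $M>0$, and let $\mathcal{K}\subset\cO$ be compact. There are constants $C,\varepsilon_{0}>0$, depending only on $s$, $M$, $\mathcal{K}$ and the model, with the following property. If $\Sigma$ is $\mathcal{K}$-valued and
  \begin{equation*}
    T+\int_{0}^{T}\|U\|_{s+1}\,dt+\sup_{[0,T]}\|\Sigma\|_{s+1}\le M,\qquad\varepsilon:=\|z_{0}-(U,\Sigma)(0)\|_{s}+\int_{0}^{T}\|e\|_{s}\,dt\le\varepsilon_{0},
  \end{equation*}
  then $z$ exists on $[0,T]$ and $\sup_{[0,T]}\|z-(U,\Sigma)\|_{s}\le C\varepsilon$.
\end{lem}

\begin{proof}
  The differences $r=u-U$ and $\eta=\tau-\Sigma$ are continuous in time. Introducing the bilinear mapping $Q(\nabla u,\tau):=(\bw+a\bd)\tau+\tau(\bw+a\bd)^{t}$, we have
  \begin{align*}
    \partial_{t}r+(U+r)\cdot\nabla r+r\cdot\nabla U+\nabla\pi' & =\nu\Delta r+\kappa\dive\eta-e_{1},
    \\
    \partial_{t}\eta+(U+r)\cdot\nabla\eta+r\cdot\nabla\Sigma    & =Q(\nabla U,\eta)+Q(\nabla r,\Sigma+\eta)+2\bd(r)
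    \\
                                                                & \qquad+R(\Sigma+\eta)-R(\Sigma)-e_{2}.
  \end{align*}
  Set $y^{2}=\|r\|_{s}^{2}+\|\eta\|_{s}^{2}$. Fix $y_{0}\in(0,1]$ such that $y\le y_{0}$ keeps the segment from $\Sigma$ to $\Sigma+\eta$ in a fixed compact subset of $\cO$. In this range, $\|R(\Sigma+\eta)-R(\Sigma)\|_{s}\le Cy$. Since $s>d/2+1$, the space $H^{s}$ is an algebra, and $|\langle v\cdot\nabla\phi,\phi\rangle_{s}|\le C\|v\|_{s}\|\phi\|_{s}^{2}$ for divergence-free $v$. Integrating by parts the term $\dive\eta$, we get, as long as $y\le y_{0}$,
  \begin{equation*}
    \frac{1}{2}\frac{d}{dt}y^{2}+\nu\|\nabla r\|_{s}^{2}\le C(1+\|U\|_{s+1})\,y^{2}+Cy\|\nabla r\|_{s}+y\|e\|_{s}.
  \end{equation*}
  The middle term is absorbed by the viscosity, and Gronwall's lemma gives $y\le C\varepsilon$. If $C\varepsilon_{0}<y_{0}$, the bound $y\le y_{0}$ persists, and the solution extends to $[0,T]$ by the continuation criterion.
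\end{proof}

\section{Products of flows}

We recall two standard facts, in the form in which they are used. The first one underlies the technique of Lie extensions in geometric control~\cite{Jur1997}.

\begin{lem}\label{lem:Lie-algebra}
  Consider the smooth vector fields $Z=(u(x),b(x,\tau))$ on $\TT^{d}\times\Sym$ with $b$ affine in $\tau$, endowed with the $\Cinf$ topology on their coefficients. Those for which $\exp(tZ)\in\overline{\cG}$ for all $t\in\RR$ form a closed Lie algebra $\fL$.
\end{lem}

\begin{proof}
  These fields are complete, and their flows belong to $\Aut$ and depend continuously on $Z$. So $\fL$ is closed, and it is stable under multiplication by real numbers. Let $Z,Z'\in\fL$. The product $(\exp(tZ/m)\exp(tZ'/m))^{m}$ belongs to the group $\overline{\cG}$, and it is the time-$t$ map of a field which alternates between $2Z'$ and $2Z$. By Gronwall's lemma, its coefficients are bounded in each $\mathrm{C}^{k}$, uniformly in $m$. They converge uniformly to those of $\exp(t(Z+Z'))$ by the Lie--Trotter formula, and thus in $\Cinf$. Hence $Z+Z'\in\fL$. Finally, the flow of $\exp(tZ)^{*}Z'$ is conjugate in $\overline{\cG}$ to that of $Z'$, so that
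  \begin{equation*}
    [Z,Z']=\lim_{t\to0}\frac{\exp(tZ)^{*}Z'-Z'}{t}\in\fL.\qedhere
  \end{equation*}
\end{proof}

\begin{lem}\label{lem:scheme}
  Let $\varrho$ be a smooth solution of $\partial_{t}\varrho=\Phi(t,x,\varrho)$ on $[t',t'']\times\TT^{d}$. Let $\Phi$ and $H(\delta,t,x,\varrho)$ be smooth near its graph, for small $|\delta|$. Set $\delta=(t''-t')/m$, $t_{j}=t'+j\delta$, $\varrho^{0}=\varrho(t')$ and
  \begin{equation*}
    \varrho^{j+1}=\varrho^{j}+\delta\,\Phi(t_{j},x,\varrho^{j})+\delta^{2}H(\delta,t_{j},x,\varrho^{j}).
  \end{equation*}
  Then $\varrho^{0},\dots,\varrho^{m}$ are defined for large $m$, and $\varrho^{m}\to\varrho(t'')$ in $\Cinf(\TT^{d})$.
\end{lem}

\begin{proof}
  As long as it is small, the error $\epsilon_{j}=\sup|\varrho^{j}-\varrho(t_{j})|$ satisfies $\epsilon_{j+1}\le(1+C\delta)\epsilon_{j}+C\delta^{2}$. Hence $\epsilon_{j}=O(\delta)$ for $j\le m$. The $k$-jets in $x$ of the $\varrho^{j}$ obey a vector-valued scheme of the same form, associated with the differential equation satisfied by the $k$-jet of $\varrho$. The same estimate applies to them.
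\end{proof}

\end{document}
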